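\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\colon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Edges of Symmetric Polytopes and Hadwiger Numbers]{On the Number of Edges of Centrally Symmetric Polytopes and the Hadwiger Number of Strictly Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle the order of magnitude in two extremal problems by placing points on parabolas.
First, we ask how many edges a centrally symmetric $d$-polytope with $N$ vertices can have.
Barvinok and Novik \cite{BN} showed that, for large $N$, the proportion of pairs of vertices that are not edges is at least $2^{-d}$.
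In the construction of Barvinok, Lee and Novik \cite{BLN2} it is of order $3^{-d/2}$.
We attain $4\cdot2^{-d}$, so the bound of Barvinok and Novik has the right order.
As a consequence, the largest strictly antipodal family of arbitrarily large sets in $\R^d$ has $\Theta(2^d)$ members.

Second, we find a smooth, strictly convex body in $\R^d$ that is touched by $3^{d-1}+2^{d-1}$ pairwise disjoint translates of itself.
This disproves the conjecture of Talata \cite{T} that the Hadwiger number of a strictly convex body is at most $(3-c)^d$ for some absolute constant $c>0$.
\end{abstract}

\maketitle

\section{Definitions and Results}

By a \emph{convex body} we mean a compact convex subset of $\R^d$ that has interior points.
It is \emph{strictly convex} if its boundary contains no segment, and \emph{smooth} if it has only one supporting hyperplane at each boundary point.
A set $S$ is \emph{centrally symmetric} if $S=-S$.
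We write $o$ for the origin, and $\conv$, $\vol$ and $\card$ for convex hull, volume and cardinality.

Our first subject is the upper bound problem for centrally symmetric polytopes.
For even $N\ge2d$, let $f(d,N)$ be the largest number of edges of a centrally symmetric $d$-polytope with $N$ vertices.
Without symmetry, all pairs of vertices can be edges once $d\ge4$.
With symmetry a positive proportion is lost: Barvinok and Novik \cite{BN} proved that
\begin{equation}\label{eq:BN}
 f(d,N)\le\left(1-2^{-d}\right)\frac{N^2}{2}.
\end{equation}
How much must be lost has been studied in \cite{BN,BLN1,BLN2}; see the survey \cite{N19}.
The best construction known to us for general $d$ is that of Barvinok, Lee and Novik \cite{BLN2}, in which the proportion of non-edges is about $3^{-\lfloor d/2-1\rfloor}$.
Novik \cite{N18} later found a centrally symmetric $d$-polytope with $2^{d-1}+2$ vertices in which any two non-opposite vertices span an edge, but there $N$ is bounded in terms of $d$.
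We close the exponential gap for all $N$.

\begin{thm}\label{thm:edges}
For every $d\ge4$ and every even $N\ge2d$,
\[ f(d,N)\ge\left(1-4\cdot2^{-d}\right)\frac{N^2}{2}-N . \]
\end{thm}

Thus, as $N\to\infty$, the least proportion of non-edges lies between $2^{-d}$ and $4\cdot2^{-d}$.
We do not determine the constant within this range.
For $d=4$ the theorem gives the edge density $3/4$ found in \cite{BLN1}, and for each $d\ge5$ it improves on \cite{BLN2}.

Pairwise disjoint sets $A_1,\dots,A_k\subseteq\R^d$ form a \emph{strictly antipodal family} if, whenever $x$ and $y$ lie in different sets, some linear functional attains its maximum over $\bigcup A_i$ only at $x$, and its minimum only at $y$.
Let $a(d)$ be the largest $k$ for which there are such families with all $k$ sets arbitrarily large.
Such families go back to Makai and Martini \cite{MM}.
Swanepoel and Valtr \cite{SV} proved that for $d\ge3$ the largest number of unit distances among $n$ points, taken over all strictly convex norms on $\R^d$, is
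\[ \left(1-\frac1{a(d)}+o(1)\right)\frac{n^2}{2}, \]
and that the same formula holds for diameters.
The lower bound for $a(d)$ that follows from \cite{BLN2} is of order $3^{d/2}$.

\begin{cor}\label{cor:antipodal}
For every $d\ge4$ we have $2^{d-3}\le a(d)\le2^d$.
\end{cor}

Our second subject is the \emph{Hadwiger number} $H(K)$ of a convex body $K\subseteq\R^d$.
This is the largest number of translates of $K$ that touch $K$ and have pairwise disjoint interiors.
If the translates themselves are required to be pairwise disjoint, we get the \emph{strict Hadwiger number} $H'(K)$.
Hadwiger \cite{H} proved that $H(K)\le3^d-1$, a value attained by the cube.
Talata \cite{T} constructed strictly convex bodies with $H(K)$ of order $7^{d/2}$.
He conjectured that there is a $c>0$ such that $H(K)\le(3-c)^d$ for all strictly convex $K\subseteq\R^d$; see also \cite{S}.
We show that strict convexity saves at most a factor of $3$.

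\begin{thm}\label{thm:hadwiger}
For every $d\ge2$ there is a smooth, strictly convex, centrally symmetric body $K\subseteq\R^d$ with
\[ H(K)\ge H'(K)\ge3^{d-1}+2^{d-1}. \]
\end{thm}

The conjecture does hold if the convexity is uniform in the dimension.
For a centrally symmetric convex body $K$ with norm $\|\cdot\|_K$, let
\[ \delta(K)=\min\left\{1-\tfrac12\|x+y\|_K\st x,y\in K,\ \|x-y\|_K\ge1\right\}. \]

\begin{prop}\label{prop:uniform}
Every centrally symmetric convex body $K\subseteq\R^d$ satisfies $H(K)\le2(3-2\delta(K))^d$.
\end{prop}

Both proofs share a feature with the example by which Nasz\'odi and Taschuk \cite{NT} showed that translates of a convex body in $\R^3$ can have infinite VC-dimension.
That example has two ingredients.
The sums of the points of two suitably placed parabolas lie on a paraboloid, so every one of these sums is an extreme point.
Moreover, one may keep any chosen points in each parallel section of the paraboloid, and their convex hull will miss all the others.
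An analogue of the first fact produces the edges in Theorem~\ref{thm:edges}, and we adapt the second to separate the translates in Theorem~\ref{thm:hadwiger}.

We combine this with an idea of Gerencs\'er and Harangi \cite{GH}, also used by Novik \cite{N18}: the vertices of a cube are lifted out of their hyperplane by amounts of widely different sizes.
Replacing each vertex by a cluster of points on a curve is a device we take from \cite{BLN1,BLN2}.

Theorem~\ref{thm:edges} and Corollary~\ref{cor:antipodal} are proved in Section~\ref{sec:edges}, and Theorem~\ref{thm:hadwiger} and Proposition~\ref{prop:uniform} in Section~\ref{sec:hadwiger}.

\section{Edges of Centrally Symmetric Polytopes}\label{sec:edges}

The mechanism is easiest to see with two curves.
The points $(s,0,s^2)+(0,s',s'^2)$ lie on the paraboloid $z=x^2+y^2$.
So for any $s$ and $s'$ there is one linear functional that is extreme on the first parabola exactly at $s$, and on the second exactly at $s'$.
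If the two parabolas are moved apart in a fourth direction, this functional can be tilted until its two extreme values agree, and it then exposes the segment between the two points.
We will arrange $2^{d-2}$ arcs in $\R^d$ so that this happens for every two of them that are not opposite.

Let $m=d-2\ge2$, write $\R^d=\R^m\times\R^2$, and let $Q=\{-1,1\}^m$.
Fix unit vectors $e_v\in\R^2$ for $v\in Q$, such that $e_{-v}=-e_v$, and $e_v,e_w$ are linearly independent whenever $w\ne\pm v$.
Number the pairs $\{v,-v\}$ from $1$ to $2^{m-1}$.
For a small $\eps>0$, put $b_v=b_{-v}=\eps^j$ if $\{v,-v\}$ is the $j$-th pair.
To each $v$ we attach the parabola $s\mapsto((1-s^2)v,\,se_v)$.
Its point and tangent vector at $s=b_v$ are
\[ p_v=\bigl((1-b_v^2)v,\ b_ve_v\bigr)\qquad\text{and}\qquad t_v=(-2b_vv,\ e_v). \]
Note that $p_{-v}=-p_v$ and $t_{-v}=-t_v$.

\begin{lem}\label{lem:pairs}
If $\eps$ is small enough, then the following hold for all $v,w\in Q$ with $w\ne\pm v$.
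The vectors $t_v$, $t_w$ and $p_v-p_w$ are linearly independent, and there is a linear functional $F_{vw}$ on $\R^d$ such that
\[ F_{vw}(t_v)=F_{vw}(t_w)=0\quad\text{and}\quad F_{vw}(p_v)=F_{vw}(p_w)>F_{vw}(p_u)\ \text{ for all }u\in Q\setminus\{v,w\}. \]
\end{lem}

\begin{proof}
All asymptotic notation in this proof refers to $\eps\to0$.
The three vectors tend to $(o,e_v)$, $(o,e_w)$ and $(v-w,o)$, which are linearly independent.
This gives the first assertion.

For the second, we may assume that $b_w<b_v$, and we write $b=b_v$.
Let $\rho(u)$ be the number of coordinates in which $u\in Q$ differs from $w$.
Define $\mu$ by
\begin{equation}\label{eq:mu}
 \bigl(1-2\mu\rho(v)\bigr)(1+b^2)=1+b_w^2 .
\end{equation}
Then $2\mu=(1+o(1))\,b^2/\rho(v)$.
Since $w\ne-v$, there is a $k$ with $v_k=w_k$.
For $x\in\R^m$ put
\[ g(x)=(1-m\mu)\,w_kx_k+\mu\langle w,x\rangle . \]
For $u\in Q$ we have $g(u)=1-2\mu\rho(u)$ if $u_k=w_k$, and $g(u)=-1+o(1)$ otherwise.
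Let $\tau\in\R^2$ be the solution of
\[ \langle\tau,e_v\rangle=2b_v\,g(v),\qquad\langle\tau,e_w\rangle=2b_w\,g(w), \]
so that $|\tau|=O(b)$.
We claim that $F(x,y)=g(x)+\langle\tau,y\rangle$ is as required.

The choice of $\tau$ gives $F(t_v)=F(t_w)=0$.
It also gives $F(p_v)=(1+b^2)g(v)$ and $F(p_w)=1+b_w^2$, and these are equal by \eqref{eq:mu}.
It remains to check that $F(p_u)<1$ for $u\ne v,w$.
We have
\[ F(p_u)=(1-b_u^2)\,g(u)+O(b\,b_u). \]
If $u_k\ne w_k$, this is $-1+o(1)$.
If $u_k=w_k$, then $0<g(u)\le1-2\mu$.
Also $u\ne\pm v$, so either $b_u\le\eps b$ or $b_u\ge b/\eps$.
In the first case $F(p_u)\le1-2\mu+o(b^2)<1$, and in the second $F(p_u)\le1-b_u^2+o(b_u^2)<1$.
\end{proof}

From now on $\eps$ is fixed.
We choose the functionals so that $F_{wv}=F_{vw}$ and $F_{-v,-w}=-F_{vw}$.
Observe that $F_{vw}(p_v)>0$, because $F_{vw}(p_v)>F_{vw}(p_{-v})$.

At this point, clusters on the parabolas would give edges between all non-opposite clusters.
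To get edges inside each cluster as well, we keep the tangent $t_v$ but bend the curve in a different direction $n_v$.

\begin{lem}\label{lem:bend}
For each $v\in Q$ there are a vector $n_v\in\R^d$ and a linear functional $G_v$ such that
\begin{enumerate}
\item[(a)] $F_{vw}(n_v)<0$ for all $w\ne\pm v$;
\item[(b)] $G_v(t_v)=G_v(n_v)=0$, and $G_v(p_v)>G_v(p_u)$ for all $u\ne v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the $(d-1)$-dimensional space of linear functionals that vanish at $t_v$, and let
\[ M=\{F\in W\st F(p_v)\ge F(p_u)\text{ for all }u\ne v\}. \]
Let $C\subseteq M$ be the convex cone generated by the functionals $F_{vw}$, $w\ne\pm v$.
It is closed, and it is pointed because all its generators are positive at $p_v$.
Hence some $F_{vw}$ spans an extreme ray of $C$.
But $F_{vw}$ satisfies all but one of the inequalities defining $M$ strictly.
So it lies in the relative interior of a face of $M$ of dimension at least $d-2\ge2$, and does not span an extreme ray of $M$.
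Therefore $C\ne M$.

Take a functional in $M\setminus C$, and add to it a small positive multiple of $F_{vw}+F_{v,-w}$ for some $w\ne\pm v$.
We obtain $G_v\in W\setminus C$ with $G_v(p_v)>G_v(p_u)$ for all $u\ne v$.
In particular $G_v(p_v)>0$.

Suppose that no vector $n_v\in\ker G_v$ satisfies (a).
By Gordan's theorem of the alternative, some non-trivial non-negative combination of the $F_{vw}$ vanishes on $\ker G_v$, and so equals $\lambda G_v$ for some real $\lambda$.
Evaluating at $p_v$ shows that $\lambda>0$.
Thus $G_v\in C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The vectors $t_v$ and $n_v$ are linearly independent, by (a) and because $F_{vw}(t_v)=0$.
They lie in $\ker G_v$, which has dimension at least $3$.
Choose $q_v\in\ker G_v$ outside their span, and choose $r_v$ with $G_v(r_v)=-1$.
Then $t_v,n_v,q_v,r_v$ are linearly independent.
We make these choices, and those of Lemma~\ref{lem:bend}, for one member of each pair $\{v,-v\}$, and take their negatives for the other member.
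Put
\[ c_v(s)=p_v+st_v+s^2n_v+s^3q_v+s^4r_v\qquad\text{and}\qquad\Gamma_v=\{c_v(s)\st|s|\le\eta\}, \]
so that $\Gamma_{-v}=-\Gamma_v$.
We show that for small $\eta>0$ the arcs $\Gamma_v$ are pairwise disjoint and have the following property.
\begin{itemize}
\item[$(*)$] If $x\in\Gamma_v$ and $y\in\Gamma_w$ are distinct and $w\ne-v$, then some linear functional attains its maximum over $\bigcup_u\Gamma_u$ exactly at $x$ and $y$.
\end{itemize}
Disjointness holds because the points $p_v$ are distinct.
Let $x=c_v(s_1)$ and $y=c_w(s_2)$.
The estimates below are uniform in $s_1,s_2\in[-\eta,\eta]$.

Case~1: $w\ne\pm v$.
The vectors $c_v'(s_1)$, $c_w'(s_2)$ and $x-y$ are within $O(\eta)$ of $t_v$, $t_w$ and $p_v-p_w$.
The latter three are linearly independent, and $F_{vw}$ vanishes on them.
So there is a functional $F=F_{vw}+O(\eta)$ that vanishes on the former three.
On $[-\eta,\eta]$, the function $s\mapsto F(c_v(s))$ has second derivative $2F_{vw}(n_v)+O(\eta)<0$, and its first derivative vanishes at $s_1$.
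Hence $x$ is the only maximum point of $F$ on $\Gamma_v$.
Likewise $y$ is the only one on $\Gamma_w$, and $F(x)=F(y)$.
On any other arc $\Gamma_u$ the values of $F$ are $F_{vw}(p_u)+O(\eta)$.
For small $\eta$ they are less than $F(x)=F_{vw}(p_v)+O(\eta)$.

Case~2: $w=v$.
In the polynomial $-(s-s_1)^2(s-s_2)^2$, the coefficients of $s$, $s^2$, $s^3$ are $O(\eta)$, and that of $s^4$ is $-1$.
The values of $G_v$ at the independent vectors $t_v,n_v,q_v,r_v$ are $0,0,0,-1$.
So there is a functional $G=G_v+O(\eta)$ with
\[ G(c_v(s))=G(x)-(s-s_1)^2(s-s_2)^2\quad\text{for all }s. \]
Its maximum on $\Gamma_v$ is attained exactly at $x$ and $y$.
By (b), it is smaller on all other arcs when $\eta$ is small.
This proves $(*)$.

There are $2^{d-3}$ pairs of opposite arcs.
Choose $N/2$ points on one arc from each pair, distributed among the pairs as evenly as possible, and add their negatives.
By $(*)$, these $N$ points are the vertices of their convex hull, and two of them span an edge unless they lie on opposite arcs.
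An arc carries at most $2^{2-d}N+1$ of the points.
So the number of edges is at least
\[ \binom N2-\frac N2\left(2^{2-d}N+1\right)=\left(1-4\cdot2^{-d}\right)\frac{N^2}2-N . \]
Finally, since $N/2\ge d$, an arbitrarily small symmetric perturbation of the points makes the polytope $d$-dimensional.
All the edges that we counted survive, since each is exposed by a functional that is strictly smaller at the other $N-2$ points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:antipodal}]
Let $X$ be the union of the $2^{d-3}$ arcs $\Gamma_v$ with $v_1=1$.
Let $x$ and $y$ lie on two different ones.
Then $x$ and $-y$ do not lie on opposite arcs.
By $(*)$, some functional attains its maximum over $X\cup(-X)$ exactly at $x$ and $-y$, and hence its minimum exactly at $-x$ and $y$.
Neither $-x$ nor $-y$ is in $X$, so the arcs in $X$ form a strictly antipodal family.

For the upper bound, pick one point from each member of a strictly antipodal family.
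Any two of these points lie on distinct parallel supporting hyperplanes of their convex hull.
Danzer and Gr\"unbaum \cite{DG} proved that such a set has at most $2^d$ points.
\end{proof}

\section{Hadwiger Numbers of Strictly Convex Bodies}\label{sec:hadwiger}

Let $K$ be centrally symmetric.
The translate $K+2x$ touches $K$ if and only if $\|x\|_K=1$.
Hence $H(K)$ is the largest number of unit vectors with mutual distances at least $1$, and $H'(K)$ is the largest number with mutual distances greater than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
Now let $m=d-1$, and write the points of $\R^d$ as $(x,h)$ with $x\in\R^m$.
We call $h$ the \emph{height}.
Put
\[ \psi(x,h)=\|x\|_\infty+\frac{h^2}2\qquad\text{and}\qquad\Sigma=\{\psi=1\}. \]
The surface $\Sigma$ plays the part of the paraboloid.
Its horizontal sections are boundaries of cubes, and each contains a scaled copy of the set $V=\{-1,0,1\}^m\setminus\{o\}$.
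The plan is to use a different section for each point of $V$.

The function $\psi$ is convex, and it is strictly convex along every segment that is not horizontal.
This has the following consequence.
\begin{itemize}
\item[$(**)$] Let $S\subseteq\Sigma$ be finite, let $q\in\conv(S)$, and suppose that $\psi(q)\ge1$.
Then $\psi(q)=1$, and $q$ is a convex combination of points of $S$ that have the same height as $q$.
\end{itemize}

List the points of $V$ as $v_1,\dots,v_n$, where $n=3^m-1$, and let $Z=\{-\frac12,\frac12\}^m$.
Given $b_1,\dots,b_n\in[0,\frac12]$, define
\begin{gather*}
 p_i=\bigl((1-\tfrac12b_i^2)v_i,\ b_i\bigr),\\
 X=\{p_1,\dots,p_n\}\cup\bigl(Z\times\{-1\}\bigr)\cup\{(o,\sqrt2)\},\qquad P=\conv\bigl(X\cup(-X)\bigr).
\end{gather*}
Then $X\cup(-X)\subseteq\Sigma$ and $\card(X)=3^m+2^m$.
The polytope $P$ is $d$-dimensional and lies in $\{\psi\le1\}$, so $X$ is contained in its boundary.
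We will choose the $b_i$ so that $x-y\notin P$ for all distinct $x,y\in X$.

Start with all $b_i$ equal to $0$, and give them values $\frac12>b_1>\dots>b_n>0$ one at a time.
We maintain the condition that, after step $j$,
\begin{equation}\label{eq:step}
 p_i-p_l\notin P\quad\text{whenever } i\le j\text{ and }l>i .
\end{equation}
Consider step $j$.
The points $p_i$ and the compact set $P$ depend continuously on $b_j$.
So the conditions with $i<j$ remain true if $b_j>0$ is small enough.
Now let $l>j$, so that $p_l=(v_l,0)$, and put $q=p_j-p_l$.
The height of $q$ is $b_j$, and
\[ \bigl\|(1-\tfrac12b_j^2)v_j-v_l\bigr\|_\infty\ge\|v_j-v_l\|_\infty-\tfrac12b_j^2\ge1-\tfrac12b_j^2 . \]
Thus $\psi(q)\ge1$.
The only point of $X\cup(-X)$ of height $b_j$ is $p_j$, and $q\ne p_j$.
By $(**)$, $q\notin P$.
This establishes \eqref{eq:step}.

After step $n$, no difference of two distinct points $p_i$ lies in $P$, and no point of $X\cup(-X)$ has height $0$.
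The difference of two distinct points of $Z\times\{-1\}$ lies on $\Sigma$ at height $0$, so it is outside $P$ by $(**)$.
For the remaining differences, with $z\in Z$, we have
\begin{align*}
 \psi\bigl(p_i-(z,-1)\bigr)&\ge\tfrac12-\tfrac12b_i^2+\tfrac12(1+b_i)^2=1+b_i>1,\\
 \psi\bigl((o,\sqrt2)-p_i\bigr)&\ge\tfrac78+\tfrac12\bigl(\sqrt2-\tfrac12\bigr)^2>1,\\
 \psi\bigl((o,\sqrt2)-(z,-1)\bigr)&\ge\tfrac12\bigl(\sqrt2+1\bigr)^2>1.
\end{align*}
So these differences are outside $P$ too.

We have shown that $\|x\|_P=1$ and $\|x-y\|_P>1$ for all distinct $x,y\in X$.
If a centrally symmetric convex body $K$ is close enough to $P$, then by continuity the unit vectors $x/\|x\|_K$, for $x\in X$, still have mutual distances greater than $1$ in the norm of $K$.
Since $P$ can be approximated by smooth, strictly convex, centrally symmetric bodies, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
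This is Hadwiger's volume argument, applied to halves of the translates.
Let $x_1,\dots,x_k$ be unit vectors with mutual distances at least $1$, and write $\delta=\delta(K)$.
For each $i$, choose a linear functional $g_i$ with $g_i(x_i)=1$ and $g_i\le1$ on $K$, and let $K_i=\{y\in K\st g_i(y)\le0\}$.
For $y\in K_i$ we have $\|x_i-y\|_K\ge g_i(x_i-y)\ge1$, and hence
\[ \bigl\|x_i+\tfrac12y\bigr\|_K\le\tfrac12\|x_i+y\|_K+\tfrac12\le\tfrac32-\delta . \]
So the sets $x_i+\frac12K_i$ lie in $(\frac32-\delta)K$.
They have pairwise disjoint interiors, and each has volume $2^{-d-1}\vol(K)$.
Therefore $k\le2^{d+1}(\frac32-\delta)^d=2(3-2\delta)^d$.
\end{proof}

\end{document}
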